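\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\wt}{wt}

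\title[Curious hard Lefschetz by a rank count]{Curious hard Lefschetz for character varieties by a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mellit's theorem that generic semisimple $\GL_n$-character varieties are Hodge--Tate and satisfy curious hard Lefschetz. As in the original proof, an auxiliary variety is cut into cells $\BC^a\times(\BC^*)^c$. The new point is that only the number $2a+c$ has to be computed. The $2$-form has constant coefficients on the torus of any cell for a general reason, and an inequality from linear algebra then forces it to be non-degenerate there. The cohomology of the character variety is split off from that of the auxiliary variety by Gysin maps. The proof uses no Seifert surfaces, Springer sheaves, variation of eigenvalues or Higgs bundles.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
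\tableofcontents

\section{Introduction}

\subsection{Character varieties}
Fix integers $g\geq 0$ and $k,n\geq 1$, and diagonal matrices $C_1,\ldots,C_k$ in $G=\GL_n(\BC)$ with conjugacy classes $\CC_1,\ldots,\CC_k$. Consider the smooth affine variety $R=G^{2g}\times\CC_1\times\cdots\times\CC_k$ and the map $\mu:R\to G$,
\[
\mu(x_1,y_1,\ldots,x_g,y_g,M_1,\ldots,M_k)=[x_1,y_1]\cdots[x_g,y_g]\,M_1\cdots M_k,
\]
where $[x,y]=xyx^{-1}y^{-1}$. The group $G$ acts by conjugation, and the \emph{character variety} is the affine quotient $X=\mu^{-1}(1)/\!\!/G$. We always assume that the $C_i$ are \emph{generic} in the sense of \cite{HLRV}:
\begin{enumerate}
\item the product of the determinants of the $C_i$ is $1$;
\item if $0<m<n$ and we select $m$ of the $n$ diagonal entries of each $C_i$, the product of all selected entries is not $1$.
\end{enumerate}
Eigenvalues may repeat. For instance, $k=1$ with $C_1$ scalar gives the twisted character varieties of \cite{HRV}. Put $D=\dim R$. The variety $X$ is empty or smooth of dimension
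\[
d=D-2(n^2-1).
\]
It carries the holomorphic symplectic form $\omega_X$ of \cite{Gol}, \cite{GHJW}, whose formula we recall in Section \ref{sec:form}.

\subsection{Cohomology}
Hausel and Rodriguez-Villegas \cite{HRV} found that the point counts of twisted character varieties are palindromic, and proposed a Lefschetz property to explain this. The conjecture was extended to all $X$ as above in \cite{HLRV}. It is known as \emph{curious hard Lefschetz}, and says that the maps
\begin{equation}\label{eq:chl}
(\cup\,\omega_X)^m:\Gr^W_{d-2m}H^j_c(X)\longrightarrow\Gr^W_{d+2m}H^{j+2m}_c(X)
\end{equation}
are bijective. Cohomology is taken with complex coefficients throughout.

The conjecture was proved by Mellit \cite{Mel}. When $C_k$ has distinct eigenvalues, he decomposes a vector bundle over $X$ into cells. He computes the $2$-form, a torus action and a torus-valued moment map on each cell, and proves non-degeneracy by matching these data with the homology of a Seifert surface. For general $C_k$ he moves the eigenvalues in a family and compares the monodromy with the Springer action. Su \cite{Su} has recently carried out this plan for all reductive groups. There the form on a cell is identified with the cup product on the parabolic cohomology of a local system of reflections, and repeated eigenvalues are again reached through families and Springer theory.

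\subsection{Relation to $P=W$}
The $P=W$ conjecture of \cite{dCHM} turns \eqref{eq:chl} into the relative hard Lefschetz theorem for the Hitchin map. The proof of $P=W$ in \cite{MS} takes \eqref{eq:chl} as an input. The proof in \cite{HMMS} does not, so it gives another route to \eqref{eq:chl}, through non-abelian Hodge theory, the decomposition theorem and an algebra of Hecke operators.

\subsection{Cell decompositions}\label{ssec:idea}
We keep Mellit's idea of decomposing into cells, and show that the computations on the cells can be dropped. Let $B$, $U$, $T$ be the groups of upper-triangular, unipotent upper-triangular and diagonal matrices in $G$, and put
\[
\bar T=T/\BC^*,\qquad r=\dim\bar T=n-1,\qquad N=\dim U=\tbinom n2.
\]
Our auxiliary variety is $Y=\mu^{-1}(U)/\bar T$. It corresponds to an extra puncture with unipotent monodromy, and also appears in \cite[\S8]{Mel}. We prove three facts, independently of one another.
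\begin{itemize}
\item[(A)] On any smooth irreducible subvariety of $\mu^{-1}(B)$, the $2$-form is a linear combination of forms $d\log f\wedge d\log f'$ with $f,f'$ rational functions.
\item[(B)] On $\mu^{-1}(U)$, the $2$-form is the restriction of a non-degenerate bilinear form on the tangent bundle of $R$.
\item[(C)] The variety $\mu^{-1}(B)$ decomposes into $T$-stable cells $\BC^a\times(\BC^*)^c$ with $2a+c=D$.
\end{itemize}
Now take a cell from (C). The $r$ equations which define $\mu^{-1}(U)$ cut out cells $\BC^a\times(\BC^*)^{c'}$ with $c'\geq c-r$. After dividing by $\bar T$ we are left with $\BC^a\times(\BC^*)^{c'-r}$. By (A) the form is given there by a constant matrix of size $c'-r$. By (B) its rank is at least
\[
2(a+c')-D=2c'-c\geq c'-r.
\]
So the matrix is invertible and $c'=c-r$. This is all that is needed for the Lefschetz property of $Y$.

For example, let $g=0$, $k=4$, $n=2$, with non-scalar $C_i$, so that $D=8$. A cell $\BC\times(\BC^*)^6$ is cut down to $\BC\times(\BC^*)^5$, which has codimension $2$ in $R$. The rank can drop from $8$ by at most $4$, and the torus of the quotient has dimension $4$.

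\subsection{Main result}
\begin{thm}[Mellit]\label{thm:main}
Let $C_1,\ldots,C_k$ be any generic tuple of diagonal matrices, and let $g$ be arbitrary. Then:
\begin{enumerate}
\item the groups $H^j_c(X)$ and $H^j(X)$ are Hodge--Tate;
\item the map \eqref{eq:chl} is an isomorphism for all $j,m\geq0$;
\item the class of $\omega_X$ lies in $F^2H^2(X)$.
\end{enumerate}
\end{thm}

Beyond textbook topology, the proof relies on the formal properties of mixed Hodge structures, the Bruhat decomposition and Luna's theorem on free actions. No result of \cite{Mel} is assumed.

Our contribution is the rank count above. Its ingredients have the following sources. The reduction to cells in Section \ref{sec:generalities} is from \cite[\S2]{Mel}; see also \cite{LS} for cluster varieties. The proof of (A) adapts Steinberg's argument that $K_2$ of a field is generated by symbols \cite[\S9]{Mil}. The link between the symplectic form and $K_2$ is known from \cite{FG}, and logarithmic symplectic forms are related to curious Lefschetz in \cite{Har}. Fact (B) repackages the quasi-Hamiltonian structure of \cite{AMM}, and a non-symmetric tensor of the same kind is used in \cite{Sev}. The proof of (C) is a shortened form of \cite[\S\S5.4, 7]{Mel}, whose basic step goes back to \cite{Deo}. The Gysin maps which take us from $Y$ to $X$ have counterparts in \cite[\S8]{HMMS}, for Higgs bundles, and in the construction of the lowering operator in \cite{Su}.

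\section{Generalities}\label{sec:generalities}

\subsection{Weight filtration}
We use the following facts from \cite{Del}, \cite{PS}. For a variety $V$, the groups $H^j(V)$ and $H^j_c(V)$ carry mixed Hodge structures, and $H^2(V)=W_4H^2(V)$. Pullbacks, cup products, Poincar\'e duality and the long exact sequence of a closed subvariety respect these structures. Morphisms of mixed Hodge structures are strict for $W$ and $F$, so $\Gr^W$ is exact. A structure is \emph{Hodge--Tate} if its graded pieces have only types $(p,p)$. This property passes to subquotients, extensions and duals.

\begin{defn}
Let $\omega\in H^2(V)$ and let $e$ be an even integer. The pair $(V,\omega)$ is \emph{Lefschetz of middle weight $e$} if $H^*_c(V)$ is Hodge--Tate and
\[
(\cup\,\omega)^m:\Gr^W_{e-2m}H^j_c(V)\longrightarrow\Gr^W_{e+2m}H^{j+2m}_c(V)
\]
is bijective for all integers $j$ and all $m\geq0$.
\end{defn}

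A \emph{decomposition} of $V$ is a finite chain of closed subsets $\varnothing=V_0\subset\cdots\subset V_l=V$. Its \emph{pieces} are the reduced varieties $V_i\setminus V_{i-1}$. Decomposing each piece further gives a decomposition of $V$.

\begin{lem}\label{lem:glue}
If all pieces of a decomposition of $V$, with the restrictions of $\omega$, are Lefschetz of middle weight $e$, then so is $(V,\omega)$.
\end{lem}
\begin{proof}
By induction we may assume there are two pieces, a closed subset $Z$ and its complement. The exact sequence
\[
\cdots\to H^j_c(V\setminus Z)\to H^j_c(V)\to H^j_c(Z)\to\cdots
\]
shows that $H^*_c(V)$ is Hodge--Tate. It commutes with $\cup\,\omega$ and stays exact after applying $\Gr^W$, so the five lemma finishes the proof.
\end{proof}

\subsection{Cells}
A \emph{cell} is a variety $Z\cong\BC^a\times(\BC^*)^c$. Its \emph{weight} is $\wt Z=2a+c$. We write $t_1,\ldots,t_c$ for the coordinates on the torus. Every invertible function on $Z$ is a constant times a monomial in the $t_i$.

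\begin{lem}\label{lem:cell}
Let $\omega=\sum\omega_{ij}\,d\log t_i\wedge d\log t_j$, where $(\omega_{ij})$ is a constant invertible skew-symmetric matrix. Then $(Z,\omega)$ is Lefschetz of middle weight $\wt Z$.
\end{lem}
\begin{proof}
The ring $H^*(Z)$ is the exterior algebra $\Lambda^*$ on the classes $d\log t_i$, of type $(1,1)$. The module $H^*_c(Z)$ is free over it on one generator of type $(a,a)$. So the claim is that $\omega^m:\Lambda^{c/2-m}\to\Lambda^{c/2+m}$ is bijective, which is the Lefschetz theorem for a symplectic vector space.
\end{proof}

\begin{lem}\label{lem:slice}
Suppose a torus $A$ acts on $Z=\BC^a\times(\BC^*)^c$ with trivial stabilizers. Then there is a closed subvariety $Z_0\cong\BC^a\times(\BC^*)^{c-\dim A}$ such that the action map $A\times Z_0\to Z$ is an isomorphism.
\end{lem}
\begin{proof}
The function $(\alpha,z)\mapsto t_i(\alpha z)$ is invertible on the cell $A\times Z$. So it equals $\lambda_i(\alpha)t_i(z)$ for a character $\lambda_i$ of $A$. A finite subgroup $\Gamma$ of the kernel of $\lambda=(\lambda_i):A\to(\BC^*)^c$ acts freely on $\BC^a\times\{1\}$. Taking Euler characteristics gives $1=|\Gamma|\,\chi(\BC^a/\Gamma)$, so $\Gamma$ is trivial. Hence $\lambda$ is injective. Choose a subtorus $A'$ with $(\BC^*)^c=\lambda(A)\times A'$ and put $Z_0=\BC^a\times A'$.
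\end{proof}

\subsection{Forms of $d\log$ type}
A regular $2$-form on a smooth variety is \emph{of $d\log$ type} if on each component it is a $\BC$-linear combination of forms $d\log f\wedge d\log f'$, where $f,f'$ are non-zero rational functions. The individual terms may have poles. Such a form is closed.

\begin{lem}\label{lem:dlog}
The class of a form of $d\log$ type on $V$ lies in $F^2H^2(V)$. On a cell, such a form equals $\sum\omega_{ij}\,d\log t_i\wedge d\log t_j$ with constant $\omega_{ij}$.
\end{lem}
\begin{proof}
Let $\bar V$ be a smooth compactification whose boundary $\partial$ has simple normal crossings. At the generic point of a component $\{z=0\}$ of $\partial$, any $d\log f$ is the sum of a multiple of $d\log z$ and a regular form. So our form is a section of the vector bundle $\Omega^2_{\bar V}(\log\partial)$ outside codimension $2$, hence everywhere. By the definition of the Hodge filtration its class is in $F^2$.

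For a cell take $\bar V=(\BP^1)^{a+c}$. Then $\Omega^1_{\bar V}(\log\partial)$ is the direct sum of the pullbacks of $\CO(-1)$ from the first $a$ factors and the trivial bundles $\CO\,d\log t_i$. Its second exterior power has only the stated sections.
\end{proof}

\section{Differential forms on groups}\label{sec:groups}

\subsection{Bruhat decomposition}
We view $S_n$ as the group of permutation matrices, with length function $\ell$. Let $U^-$ be the transpose of $U$. For $w\in S_n$ put
\[
U_w=U\cap wU^-w^{-1},\qquad B_w=B\cap w^{-1}Bw.
\]
Then $U_w\cong\BC^{\ell(w)}$, and $B_w$ is a cell of weight $n^2-2\ell(w)$. For a simple transposition $s=(i,i+1)$ put $\phi_s(z)=(1+zE_{i,i+1})s$, where $E_{i,i+1}$ is the matrix unit. The following is standard \cite[Chapter 8]{Spr}.
\begin{itemize}
\item[(B1)] The double cosets $BwB$ are the pieces of a decomposition of $G$. The map $(u,b)\mapsto uwb$ gives isomorphisms $U_w\times B\cong BwB$ and $U_w\times B_w\cong Bw$. In particular, these factorizations hold for matrices over any field containing $\BC$.
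\item[(B2)] If $w=s_1\cdots s_l$ is a reduced word, then $\phi_{s_1}(z_1)\cdots\phi_{s_l}(z_l)$ defines an isomorphism $\BC^l\cong U_ww$. Two flags in relative position $w$ are joined by a unique chain of flags with successive relative positions $s_1,\ldots,s_l$.
\item[(B3)] We have $w\phi_s(z)\in BwsB$ if $\ell(ws)>\ell(w)$ or $z=0$, and $w\phi_s(z)\in BwB$ otherwise.
\end{itemize}
Here flags $hB$ and $h'B$ are in relative position $w$ if $h^{-1}h'\in BwB$.

\subsection{$2$-forms}\label{ssec:2forms}
Let $f_1,\ldots,f_m$ be maps from a smooth variety to $G$. Put $h_j=f_1\cdots f_j$, with $h_0=1$, and
\[
\theta_j=h_{j-1}\,(df_j\,f_j^{-1})\,h_{j-1}^{-1},\qquad\text{so that}\qquad dh_j\,h_j^{-1}=\theta_1+\cdots+\theta_j.
\]
Define
\[
(f_1|\cdots|f_m)=\sum_{i<j}\Tr(\theta_i\wedge\theta_j).
\]
Thus $(f_1|f_2)=\Tr(f_1^{-1}df_1\wedge df_2\,f_2^{-1})$ and $(f_1|\cdots|f_m)=\sum_j(h_{j-1}|f_j)$, which is the notation of \cite[\S3]{Mel}. Merging two adjacent factors adds their forms $\theta_j$, so
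\begin{equation}\label{eq:cocycle}
(f_1|f_2)+(f_1f_2|f_3)=(f_1|f_2|f_3)=(f_2|f_3)+(f_1|f_2f_3).
\end{equation}
Also $(f|f^{-1})=0$, because $\Tr(\theta_1\wedge\theta_1)=0$.

\subsection{A central extension}
Let $K$ be the function field of an irreducible variety, and let $L\subset\Omega^2_{K/\BC}$ be the $\BC$-span of the forms $d\log f\wedge d\log f'$. By \eqref{eq:cocycle}, the rule
\[
(f,\eta)\,(f',\eta')=\bigl(ff',\;\eta+\eta'+(f|f')\bigr)
\]
makes $\hat G=G(K)\times(\Omega^2_{K/\BC}/L)$ a central extension of $G(K)$. Write $\hat f=(f,0)$. Then $\hat f^{-1}=(f^{-1},0)$ and
\begin{equation}\label{eq:lift}
\hat f_1\cdots\hat f_m=\bigl(f_1\cdots f_m,\;(f_1|\cdots|f_m)\bigr).
\end{equation}
We have $\hat f_1\hat f_2=\widehat{f_1f_2}$ in each of three cases.
\begin{itemize}
\item[(a)] One of $f_1,f_2$ is constant.
\item[(b)] Both lie in $B(K)$. Here $(f_1|f_2)=\sum_i d\log(f_1)_{ii}\wedge d\log(f_2)_{ii}\in L$.
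\item[(c)] Both have entries in a subfield $\BC(z)\subset K$. Here all differentials are multiples of $dz$.
\end{itemize}

\begin{lem}\label{lem:split}
The set $H$ of products $\hat b\,\hat w\,\hat b'$, with $b,b'\in B(K)$ and $w\in S_n$, is a subgroup of $\hat G$ which surjects onto $G(K)$. If $(f,\eta)\in H$ and $f\in B(K)$, then $\eta=0$.
\end{lem}
\begin{proof}
By (b), $H$ is stable under right multiplication by $\hat b$ for $b\in B(K)$. Let $s$ be a simple transposition. By (B1) we can write $b'=u\cdot sb''s$ with $u\in U_s(K)$ and with both $b''$ and $sb''s$ in $B(K)$. Then (a) and (b) give
\[
\hat b\,\hat w\,\hat b'\,\hat s=\hat b\;\widehat{wus}\;\hat b''.
\]
The matrix $wus$ is defined over $\BC(z)$, where $z$ is the off-diagonal entry of $u$. Take a Bruhat factorization $wus=b_1w_1b_2$ over this field. By (c) we have $\widehat{wus}=\hat b_1\hat w_1\hat b_2$. Hence $H\hat s\subset H$. The set of all $\hat b$ and $\hat s$ is closed under inversion, so $H$ is the subgroup that it generates.

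Surjectivity follows from (B1). Finally, $bwb'\in B(K)$ forces $w=1$, and then $\hat b\hat w\hat b'=\widehat{bb'}$ by (b).
\end{proof}

\section{The form on the character variety}\label{sec:form}

\subsection{A bilinear form}
Let $\fg,\fb,\fu$ be the Lie algebras of $G,B,U$, and put $\la\xi,\xi'\ra=\Tr(\xi\xi')$. Map $\tilde R=G^{2g+k}$ onto $R$ by setting $M_i=\gamma_iC_i\gamma_i^{-1}$. On $\tilde R$ we have $\mu=f_1\cdots f_m$, where the list of letters $f_j$ consists of $g$ blocks $x_i,y_i,x_i^{-1},y_i^{-1}$ followed by $k$ blocks $\gamma_i,C_i,\gamma_i^{-1}$. In the notation of Section \ref{ssec:2forms}, put
\[
\omega=(f_1|\cdots|f_m),\qquad\theta=d\mu\,\mu^{-1}=\theta_1+\cdots+\theta_m.
\]
Up to renaming $\gamma_i$ as $\gamma_i^{-1}$, this $\omega$ is the form of \cite[\S4.6]{Mel}. For tangent vectors $v,v'$ define
\[
\beta(v,v')=\frac12\sum_j\la\theta_j(v),\theta_j(v')\ra+\sum_{i<j}\la\theta_i(v),\theta_j(v')\ra.
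\]
Expanding the definitions gives
\begin{equation}\label{eq:beta}
2\beta(v,v')=\omega(v,v')+\la\theta(v),\theta(v')\ra.
\end{equation}
For $\xi\in\fg$ let $\xi_R$ be the vector field on $R$ given by the conjugation action.

\begin{prop}\label{prop:beta}
The forms $\beta$ and $\omega$ descend to $G$-invariant forms on $R$. The form $\beta$ is non-degenerate at every point of $R$, and
\begin{equation}\label{eq:moment}
\beta(\xi_R,v')=\la\xi,\theta(v')\ra.
\end{equation}
\end{prop}
\begin{proof}
The terms of $\beta$ which pair two different blocks involve only the sum of the $\theta_j$ over each block, and these sums are defined on $R$. Such a term pairs a component of $v$ with a later component of $v'$. So $\beta$ is block-triangular with respect to the $g+k$ factors, and it suffices to check descent and non-degeneracy for a single block. Below, a prime means evaluation on $v'$ instead of $v$.

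For a block $\gamma,C,\gamma^{-1}$ with product $M$, the $\theta_j$ are $\eta,\,0,\,-\Ad_M\eta$, where $\eta=d\gamma\,\gamma^{-1}$. Hence
\[
\beta(v,v')=\la\eta,(1-\Ad_M)\eta'\ra.
\]
This is a non-degenerate form on $T_M\CC=\fg/\Ker(1-\Ad_M)$, and it depends only on $M$.

For a block $x,y,x^{-1},y^{-1}$, the $\theta_j$ are $\eta,\,\zeta,\,-P\eta,\,-Q\zeta$, where
\[
\eta=dx\,x^{-1},\quad\zeta=\Ad_x(dy\,y^{-1}),\quad P=\Ad_{xyx^{-1}},\quad Q=\Ad_{[x,y]x^{-1}}.
\]
The pair $(\eta,\zeta)$ identifies the tangent space with $\fg\oplus\fg$, and $P,Q$ are orthogonal. We find
\[
\beta(v,v')=\la\eta,\;\theta'+P^{-1}Q\zeta'\ra+\la\zeta,\;\theta'-\eta'\ra,\qquad\theta'=\eta'+\zeta'-P\eta'-Q\zeta'.
\]
Suppose this vanishes for all $v$. Then $\theta'=\eta'$ and $P\eta'+Q\zeta'=0$. The formula for $\theta'$ gives $\zeta'=0$, and then $\eta'=0$. So $\beta$ is non-degenerate. The form $\omega$ descends by \eqref{eq:beta}.

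Lift the action of $G$ to $\tilde R$ by multiplying the $\gamma_i$ on the left. It conjugates all $\theta_j$, which proves invariance. It multiplies $h_j$ on the left if the letter $f_j$ is some $\gamma_i$ or $C_i$, and it conjugates $h_j$ otherwise. Therefore $(\theta_1+\cdots+\theta_j)(\xi_R)=\xi-\xi_j$, where $\xi_j=0$ in the first case and $\xi_j=\Ad_{h_j}\xi$ in the second. This gives
\[
\beta(\xi_R,\cdot)=\la\xi,\theta\ra-\frac12\sum_j\la\xi_{j-1}+\xi_j,\theta_j\ra.
\]
In the last sum the letters $x_i^{\pm1}$ contribute $\pm\la\xi,dx_i\,x_i^{-1}+x_i^{-1}dx_i\ra$, and likewise for $y_i^{\pm1}$. The letters $\gamma_i^{\pm1}$ contribute $\pm\la\xi,d\gamma_i\,\gamma_i^{-1}\ra$, and $C_i$ contributes $0$. So the sum vanishes.
\end{proof}

\begin{prop}\label{prop:log}
The restriction of $\omega$ to any smooth locally closed subvariety $Z\subset\mu^{-1}(B)$ is of $d\log$ type.
\end{prop}
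\begin{proof}
We may assume $Z$ is irreducible, with function field $K$. Each $M_i\in G(K)$ has the same minimal and characteristic polynomials as $C_i$, so $M_i=\gamma_iC_i\gamma_i^{-1}$ for some $\gamma_i\in G(K)$. By \eqref{eq:lift},
\[
(\mu,\omega)=\prod_{i=1}^g[\hat x_i,\hat y_i]\;\prod_{i=1}^k\hat\gamma_i\,\hat C_i\,\hat\gamma_i^{-1}\qquad\text{in }\hat G.
\]
The right side does not change when $\hat x_i,\hat y_i,\hat\gamma_i$ are multiplied by central elements. By Lemma \ref{lem:split} we can move them into $H$ in this way, and $\hat C_i$ is already in $H$. So $(\mu,\omega)\in H$. Since $\mu\in B(K)$, the same lemma gives $\omega\in L$.
\end{proof}

\subsection{Quotients}\label{ssec:quotients}
\begin{lem}\label{lem:free}
At each point of $\mu^{-1}(U)$, the stabilizer in $\PGL_n$ is trivial and $\mu:R\to\SL_n$ is a submersion.
\end{lem}
\begin{proof}
Suppose a subspace $E\subset\BC^n$ is preserved by all $x_i,y_i,M_i$. Then $1=\det(\mu|_E)=\prod_i\det(M_i|_E)$, so genericity forces $E=0$ or $E=\BC^n$. By Schur's lemma only scalars commute with all these matrices. If $\xi$ is orthogonal to the image of $\theta$, then $\xi_R=0$ at our point by Proposition \ref{prop:beta}, so $\xi$ is scalar. Hence the image of $\theta$ is $\mathfrak{sl}_n$.
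\end{proof}

So $\mu^{-1}(U)$ is smooth, and $\mu^{-1}(1)$ is a smooth subvariety of codimension $N$. If a reductive group acts on a smooth affine variety with trivial stabilizers, then the quotient is smooth and the quotient map is a principal bundle \cite{Lun}. This applies to
\[
X=\mu^{-1}(1)/\PGL_n,\qquad X_T=\mu^{-1}(1)/\bar T,\qquad Y=\mu^{-1}(U)/\bar T.
\]
On $\mu^{-1}(U)$ the form $\theta$ takes values in $\fu$, and $\la\fb,\fu\ra=0$. Hence \eqref{eq:beta} becomes
\begin{equation}\label{eq:equal}
\omega=2\beta\qquad\text{on }\mu^{-1}(U).
\end{equation}
By \eqref{eq:moment}, the $T$-orbits are tangent to the kernel of $\omega$ on $\mu^{-1}(U)$, and the $G$-orbits are tangent to its kernel on $\mu^{-1}(1)$. So $\omega$ descends to forms $\omega_Y$ on $Y$ and $\omega_X$ on $X$, which have the same pullback to $X_T$. They are closed by Proposition \ref{prop:log}.

\section{Decomposing $\mu^{-1}(B)$}\label{sec:cells}

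No differential forms appear in this section.

\subsection{Presentations}
\begin{defn}
Let $V$ be a variety with an action of $T$, and let $f:V\to G$ be equivariant for conjugation. A \emph{presentation of $f$ of weight $e$} consists of an isomorphism $V\cong S\times\BC^l$, where $S$ is a cell and $\wt S+l=e$, and a factorization
\[
f=b_0\,\phi_{s_1}(z_1)\,b_1\cdots\phi_{s_l}(z_l)\,b_l.
\]
Here $z_1,\ldots,z_l$ are the coordinates on $\BC^l$ and the $s_j$ are simple transpositions. We require that:
\begin{enumerate}
\item each $b_j$ is a morphism $V\to B$ independent of $z_{j+1},\ldots,z_l$;
\item if $h_j$ denotes the partial product ending in $b_j$, then the map $h_jB:V\to G/B$ is $T$-equivariant.
\end{enumerate}
\end{defn}

Presentations of $f:V\to G$ and $f':V'\to G$ can be concatenated to a presentation of $ff':V\times V'\to G$, and the weights add.

\begin{lem}\label{lem:walk}
If $f$ has a presentation of weight $e$, then $f^{-1}(B)$ has a decomposition into $T$-stable cells of weight $e$.
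\end{lem}
\begin{proof}
Partition $S\times\BC^j$ according to the double cosets which contain $h_0,\ldots,h_j$. We claim that the non-empty parts form a decomposition into cells, and that a cell $Z$ on which $h_j\in BwB$ satisfies
\[
\wt Z-\ell(w)=\wt S+j.
\]
This is clear for $j=0$. Let $Z$ be such a cell for some $j<l$, and let $s=s_{j+1}=(i,i+1)$. By (B1) we have $h_j=uwb$ for morphisms $u:Z\to U_w$ and $b:Z\to B$. Moreover
\[
b\,\phi_s(z_{j+1})\in\phi_s(z)B,\qquad z=\frac{b_{ii}\,z_{j+1}+b_{i,i+1}}{b_{i+1,i+1}}.
\]
Use $z$ in place of $z_{j+1}$ as the last coordinate on $Z\times\BC$. Then $h_{j+1}\in Bw\phi_s(z)B$, and we apply (B3).

If $\ell(ws)>\ell(w)$, then $Z\times\BC$ is a single part; the weight grows by $2$ and the length by $1$. Otherwise there are two parts. On the closed part $Z\times\{0\}$ the weight is unchanged and the length drops by $1$. On the open part $Z\times\BC^*$ the weight grows by $1$ and the length is unchanged. This proves the claim.

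For $j=l$ the cells are $T$-stable by condition (ii), and $f^{-1}(B)$ is the union of those with $w=1$.
\end{proof}

In the next two subsections we write $f$ as a product of $B$-valued factors and factors $(uw)$, where $u$ is a free variable in $U_w$. By (B2), each $(uw)$ expands into $\ell(w)$ factors $\phi_s(z)$. By the uniqueness of chains in (B2), it is enough to check condition (ii) for the flags at the ends of the factors $(uw)$.

\subsection{Puncture contributions}
\begin{lem}\label{lem:puncture}
A semisimple conjugacy class $\CC$ has a decomposition into $T$-stable pieces, on each of which the inclusion into $G$ has a presentation of weight $\dim\CC$.
\end{lem}
\begin{proof}
Choose a diagonal $C\in\CC$ whose equal entries are adjacent. Its centralizer $Z(C)$ is a Levi subgroup of a parabolic subgroup $P\supset B$. Let $U_P$ be the unipotent radical, so that $\dim\CC=2\dim U_P$. The fiber of $\CC=G/Z(C)\to G/P$ over the base point is the $P$-conjugacy class of $C$, which is $U_PC$.

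Decompose $G/P$ into Schubert cells $U_wwP/P\cong U_w$, where $w$ runs over the shortest coset representatives. For these $w$ we have $U_{w^{-1}}\subset U_P$. The preimage of a Schubert cell in $\CC$ is isomorphic to $U_w\times U_PC$ via
\[
M=u_1w\,p\,w^{-1}u_1^{-1}\qquad(u_1\in U_w,\ p\in U_PC).
\]
By (B1), write $pw^{-1}=u_2w^{-1}p'$. Since $U_PC$ is stable under left multiplication by $U_{w^{-1}}$, the pair $(u_2,p')$ runs over $U_{w^{-1}}\times S$, where $S=B\cap wU_PCw^{-1}$ is an affine space of dimension $\dim U_P-\ell(w)$. Thus
\[
M=(u_1w)\,(u_2w^{-1})\,p'u_1^{-1}.
\]
Here $l=2\ell(w)$ and $\wt S+l=2\dim U_P$. Conjugating $M$ by $t\in T$ conjugates $u_1$ by $t$, so the flags $u_1wB$ and $MB$ are equivariant.
\end{proof}

\subsection{Genus contributions}
\begin{lem}\label{lem:genus}
On each piece $Bw_1B\times Bw_2B$ of $G\times G$, the commutator has a presentation of weight $2n^2$.
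\end{lem}
\begin{proof}
By (B1), write $x=u_1w_1b$ and $y^{-1}=u_4w_2^{-1}b'$, with $u_1\in U_{w_1}$, $u_4\in U_{w_2^{-1}}$ and $b,b'\in B$. Replace the coordinates $b,b'$ by $p=b\,b'^{-1}$ and $q=u_4^{-1}b^{-1}$, which again run freely over $B$. Then
\[
[x,y]=u_1w_1\cdot pw_2\cdot qw_1^{-1}\cdot u_1^{-1}\cdot u_4w_2^{-1}b'.
\]
By (B1) again, write $pw_2=u_2w_2p'$ and $qw_1^{-1}=u_3w_1^{-1}q'$. Here $u_2\in U_{w_2}$, $u_3\in U_{w_1^{-1}}$, and $(p',q')$ runs over $S=B_{w_2}\times B_{w_1^{-1}}$. We obtain
\[
[x,y]=(u_1w_1)\,(u_2w_2)\,p'\,(u_3w_1^{-1})\,q'u_1^{-1}\,(u_4w_2^{-1})\,b'.
\]
Each $B$-valued factor depends only on $S$ and the $u_i$ to its left. We have $l=2\ell(w_1)+2\ell(w_2)$ and $\wt S=2n^2-l$. The flags at the ends of the four bracketed factors are $xB$, $xyB$, $xyx^{-1}B$ and $[x,y]B$, which are equivariant.
\end{proof}

Take the product of these decompositions over all factors of $R$. On each piece, $\mu$ has a presentation of weight $2gn^2+\sum_i\dim\CC_i=D$. Lemma \ref{lem:walk} now gives:

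\begin{prop}\label{prop:cells}
The variety $\mu^{-1}(B)$ has a decomposition into $T$-stable cells of weight $D$.\qed
\end{prop}

\section{The Lefschetz property}\label{sec:lefschetz}

\subsection{The rank count}
\begin{thm}\label{thm:Y}
The variety $Y$ has a decomposition into cells of weight $D-2r$, and $(Y,\omega_Y)$ is Lefschetz of middle weight $D-2r$.
\end{thm}
\begin{proof}
Let $Z\cong\BC^a\times(\BC^*)^c$ be a cell from Proposition \ref{prop:cells}, so that $2a+c=D$. The diagonal entries of $\mu$ are invertible functions on $Z$, hence constants times monomials, and their product is $1$. So $Z\cap\mu^{-1}(U)$ is either empty, or the product of $\BC^a$ and a coset of a closed subgroup of codimension at most $r$ in $(\BC^*)^c$. Each connected component is therefore a $T$-stable cell
\[
Z'\cong\BC^a\times(\BC^*)^{c'},\qquad c'\geq c-r.
\]
By Lemmas \ref{lem:free} and \ref{lem:slice}, we have $Z'=\bar T\times Z_0$ with $Z_0\cong\BC^a\times(\BC^*)^{c'-r}$. The cells $Z'$ decompose $\mu^{-1}(U)$, so their quotients $Z'/\bar T\cong Z_0$ decompose $Y$.

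By Proposition \ref{prop:log} and Lemma \ref{lem:dlog}, the form on $Z_0$ is $\sum\omega_{ij}\,d\log t_i\wedge d\log t_j$ for a constant skew-symmetric matrix of size $c'-r$. Let $\rho$ be the rank of this matrix. The form $\omega|_{Z'}$ is pulled back from $Z'/\bar T$, so its rank is also $\rho$.

A non-degenerate bilinear form on a space of dimension $D$ has rank at least $2m-D$ on a subspace of dimension $m$. Indeed, its matrix loses $D-m$ rows and $D-m$ columns. We apply this to $\beta$ and a tangent space of $Z'\subset R$. By Proposition \ref{prop:beta} and \eqref{eq:equal},
\[
c'-r\;\geq\;\rho\;\geq\;2(a+c')-D\;=\;2c'-c\;\geq\;c'-r.
\]
So equality holds throughout. The matrix $(\omega_{ij})$ is invertible, $c'=c-r$, and $\wt Z_0=D-2r$. Lemmas \ref{lem:cell} and \ref{lem:glue} complete the proof.
\end{proof}

\begin{rem}
Suppose instead that a tuple $C_1,\ldots,C_{k+1}$ is generic, and replace $\mu^{-1}(U)$ by $\mu^{-1}(C_{k+1}^{-1}U)$. The proof of Theorem \ref{thm:Y} is unchanged, except that $\det\mu$ is a different constant. If $C_{k+1}$ has distinct eigenvalues, conjugation identifies this preimage with $U\times\mu^{-1}(C_{k+1}^{-1})$. Then $Y$ is a vector bundle of rank $N$ over the character variety of $C_1,\ldots,C_{k+1}$, and we recover the cell decomposition theorem of \cite[\S1.4]{Mel}.
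\end{rem}

\subsection{Removing the extra puncture}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\CF=\mu^{-1}(1)/(B/\BC^*)$ be the bundle of flag varieties associated with the principal bundle $\mu^{-1}(1)\to X$. We have maps of smooth varieties
\[
X\xleftarrow{\;p\;}\CF\xleftarrow{\;\pi\;}X_T\xrightarrow{\;i\;}Y.
\]
The map $p$ is proper with fiber $G/B$, the map $\pi$ is a bundle with fiber $B/T\cong\BC^N$, and $i$ is a closed embedding of codimension $N$.

Let $\Omega$ be the relative cotangent bundle of $p$. It is associated with the $B$-module $(\fg/\fb)^*\cong\fu$. By Lemma \ref{lem:free}, $d\mu$ identifies the normal bundle of $i$ with $\pi^*\Omega$. The class $\epsilon=c_N(\Omega)$ satisfies
\begin{equation}\label{eq:euler}
p_*\epsilon=(-1)^N\chi(G/B)=(-1)^Nn!.
\end{equation}

On compactly supported cohomology we have pullbacks along the proper maps $p$ and $i$. We also have pushforwards along all three maps, Poincar\'e dual to the pullbacks on ordinary cohomology. The map $\pi_*$ is an isomorphism. This gives morphisms of mixed Hodge structures
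\[
H^j_c(X)\xrightarrow{\;\Phi=i_*\pi_*^{-1}p^*\;}H^{j+4N}_c(Y)(2N)\xrightarrow{\;\Psi=p_*\pi_*i^*\;}H^j_c(X).
\]
Since $i^*\omega_Y=\pi^*p^*\omega_X$, the projection formula shows that $\Phi$ and $\Psi$ intertwine $\cup\,\omega_X$ and $\cup\,\omega_Y$. The composition $i^*i_*$ is multiplication by the Euler class $\pi^*\epsilon$, so
\[
\Psi\Phi(\alpha)=p_*(\epsilon\cup p^*\alpha)=(-1)^Nn!\,\alpha.
\]
Thus $H^*_c(X)$ is a direct summand of $H^{*+4N}_c(Y)(2N)$, compatibly with the mixed Hodge structures and the $2$-forms. By Theorem \ref{thm:Y}, the pair $(X,\omega_X)$ is Lefschetz of middle weight
\[
D-2r-4N=D-2(n^2-1)=d.
\]
Together with Poincar\'e duality, this proves (i) and (ii).

The torus bundle $\mu^{-1}(1)\to X_T$ is Zariski locally trivial, so $\pi^*p^*\omega_X$ is of $d\log$ type by Proposition \ref{prop:log}. Its class lies in $F^2$ by Lemma \ref{lem:dlog}. The map $\pi^*p^*$ is injective on $H^2(X)$ by \eqref{eq:euler}, and it is strict for $F$. This proves (iii).
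\end{proof}

\end{document}
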